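# Sigma-Term Determination of the Nucleon $D$-Term and Trace Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trace of the energy-momentum tensor and the quark mass operators couple to the nucleon through the same two-meson states. We show that this allows the $\pi\pi$ and $K\bar K$ cuts to be removed from the nucleon trace form factor in closed form. The result is an exact relation between the $D$-term and the pion-nucleon $\sigma$-term, which reproduces the known leading chiral singularity of $D$. Known low-energy quantities then fix about 90% of the squared trace radius, and the remainder has no two-pion cut. Treating the remainder with the effective-pole prescription of the existing dispersive analysis, and taking the slope of $A(t)$ from lattice QCD, we obtain $D=-3.18(27)$, a trace radius of $0.953(25)$ fm and a mass radius of $0.697(16)$ fm. The high-energy modelling error, previously the largest, falls by a factor of about three. If the remainder is only assumed to have a non-negative slope, the relation gives $D\le-2.68(25)$ and a trace radius of at least $0.90(2)$ fm.

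## Introduction

The distributions of mass, spin and stress in the nucleon are encoded in three gravitational form factors (GFFs) [1],

$$
\langle N(p')|\hat T^{\mu\nu}|N(p)\rangle=\frac{\bar u(p')}{4m_N}\Big[A\,P^\mu P^\nu+J\,iP^{\{\mu}\sigma^{\nu\}\rho}\Delta_\rho+D\,(\Delta^\mu\Delta^\nu-tg^{\mu\nu})\Big]u(p), \tag{1}
$$

where $P=p'+p$, $\Delta=p'-p$, $t=\Delta^2$ and $a^{\{\mu}b^{\nu\}}=a^\mu b^\nu+a^\nu b^\mu$. The trace of this matrix element defines

$$
\Theta(t)=m_N\Big[A-\frac{t}{4m_N^2}(A-2J+3D)\Big]. \tag{2}
$$

Poincaré symmetry fixes $A(0)=2J(0)=1$ but leaves $D\equiv D(0)$ free. With a dot denoting $d/dt$, Eq. (2) gives

$$
D=\frac{4m_N}{3}\big[m_N\dot A(0)-\dot\Theta(0)\big],\qquad \langle r_\Theta^2\rangle=\frac{6\dot\Theta(0)}{m_N}. \tag{3}
$$

The reference determination at the physical pion mass is that of Cao, Guo, Li and Yao [2], extended in Ref. [3]. They found $D=-3.38^{+0.34}_{-0.35}$ and $r_\Theta=0.97(3)$ fm from dispersion relations with $\pi\pi$ and $K\bar K$ intermediate states. Lattice QCD at $m_\pi=170$ MeV gives $D=-3.87(97)$ [4], and a meson-dominance fit to those data gives $-3.0(4)$ [5]. An analysis of $J/\psi$ photoproduction gives $r_\Theta=0.94(9)$ fm [6]. Continuum bound-state calculations give $D$ between about $-2.7$ and $-3.1$ [7], subject to their truncations.

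The largest error in Ref. [2] comes from high energies. The two-meson spectral function does not saturate the sum rule $\Theta(0)=m_N$, and an effective pole makes up the difference. Moving this pole from 1.5 to 1.8 GeV changes $r_\Theta$ by about 0.05 fm, which implies that it contributes about 3 GeV in magnitude to $\Theta(0)$. The aim of this work is to reduce the dependence on such a large modelled term.

We do so by expressing the two-meson part of $\Theta$ through the scalar form factors of the nucleon. The ingredients are established. The meson form factors of the trace and of the quark mass operators were treated together in Ref. [8], and the nucleon scalar form factor in Ref. [9]. The cancellation of an elastic cut in a ratio is standard, and was applied to the $\pi\pi\to N\bar N$ amplitude in Ref. [10]. Scalar-meson and instanton models also connect $D$ with scalar couplings of the nucleon [11]. To our knowledge, the relation derived below and its use to determine $D$ are new.

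## Results and discussion

### Meson form factors

We work in the isospin limit defined by the charged pion mass and consider three scalar operators:

| Operator | Pion | Kaon | Nucleon |
|---|---|---|---|
| $\hat T^\mu{}_\mu$ | $\Theta^\pi$ | $\Theta^K$ | $\Theta$ |
| $\hat m(\bar uu+\bar dd)$ | $\Gamma^\pi$ | $\Gamma^K$ | $\sigma$ |
| $m_s\bar ss$ | $\Delta^\pi$ | $\Delta^K$ | $\sigma_s$ |

The mesons enter only through the ratios

$$
a(t)=\frac{\Theta^\pi}{\Gamma^\pi},\qquad b(t)=\frac{\Delta^\pi}{\Gamma^\pi},\qquad k(t)=\frac{\Gamma^\pi\Theta^K-\Gamma^K\Theta^\pi}{\Gamma^\pi\Delta^K-\Gamma^K\Delta^\pi}. \tag{4}
$$

We have $\Theta^\pi(0)=2m_\pi^2$ and $\Gamma^\pi(0)=\gamma m_\pi^2$, where $\gamma=\partial\ln m_\pi^2/\partial\ln\hat m$. In terms of the pion scalar radius, therefore,

$$
a(0)=\frac2\gamma,\qquad \dot a(0)=\frac{\kappa}{\gamma m_\pi^2},\qquad \kappa\equiv\dot\Theta^\pi(0)-\frac{m_\pi^2}{3}\langle r^2\rangle_S^\pi . \tag{5}
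$$

We use $\dot\Theta^\pi(0)=0.98(2)$ [2, 12], $\langle r^2\rangle^\pi_S=0.61(4)\ \text{fm}^2$ [13] and $\gamma=0.985(5)$. These give

$$
a(0)=2.03(1),\qquad \dot a(0)=45.8(1.1)\ \text{GeV}^{-2}. \tag{6}
$$

In the two-channel representation of Refs. [2, 8], $k(t)$ is a linear polynomial with

$$
k(0)=2.0(4),\qquad \dot k(0)=0.47(59)\ \text{GeV}^{-2}. \tag{7}
$$

The inputs behind $\gamma$ and $k$ are given in the Supplementary Information.

### Nucleon form factors

Define three remainders $C$, $S$ and $R$ by

$$
\Theta=a\,\sigma+C,\qquad \sigma_s=b\,\sigma+S,\qquad C=k\,S+R. \tag{8}
$$

**Theorem.**

(i) *$C$ and $S$ have no discontinuity where $\pi\pi$ is the only intermediate state.*

(ii) *$R$ has no discontinuity where $\pi\pi$ and $K\bar K$ are the only intermediate states.*

*In these regions the remainders are meromorphic, and poles can occur only at zeros of the denominators in Eq. (4).*

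The proof is in the Supplementary Information. It uses analyticity and unitarity only, and needs no values for the scattering amplitudes.

Statement (i) is exact for $t<16m_\pi^2$. Ref. [2] neglects all other channels below $t_{\rm in}\simeq(1.3\ \text{GeV})^2$. In that approximation the cuts of $C$ and $S$ begin at $t_K=4m_K^2$, and the cut of $R$ begins at $t_{\rm in}$.

Differentiating Eq. (8) and using $\sigma(0)=\sigma_{\pi N}$, we obtain the central relation

$$
\boxed{\,D=-\frac{4m_N}{3}\left[\frac{\kappa\,\sigma_{\pi N}}{\gamma\,m_\pi^2}+\frac2\gamma\,\dot\sigma(0)+\dot C(0)-m_N\dot A(0)\right].} \tag{9}
$$

By the Feynman–Hellmann theorem, the first term in the bracket equals $\kappa\,\partial m_N/\partial m_\pi^2$. The first two terms contain the entire two-pion cut of $\Theta$, including the $f_0(500)$ region.

Equation (9) can be checked against chiral perturbation theory (ChPT). Its first two terms reproduce the $O(m_\pi)$ term of $\dot\Theta(0)$ implied by the one-loop GFFs of Ref. [14]. They also reproduce the three logarithms $c_im_\pi^2\ln m_\pi$, $i=1,2,3$ (Supplementary Information).

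The Roy–Steiner value $\sigma_{\pi N}=59.0(3.5)$ MeV [15] and the dispersive slope $\dot\sigma(0)=0.27(1)\ \text{GeV}^{-1}$ [16] give

$$
\dot\Theta(0)=(2.70+0.55)\ \text{GeV}^{-1}+\dot C(0)=3.25(17)\ \text{GeV}^{-1}+\dot C(0). \tag{10}
$$

For the tensor channel we take $\dot A(0)=1.18(10)\ \text{GeV}^{-2}$. This is the lattice-based value of Ref. [5], shifted to the physical pion mass. Then

$$
D=-2.68(25)-(1.25\ \text{GeV})\,\dot C(0). \tag{11}
$$

No assumption about the high-energy spectral function of $\Theta$ has entered so far.

The normalization $C(0)=m_N-a(0)\sigma_{\pi N}=0.82(1)$ GeV is positive. If this short-range component has a non-negative mean square radius, then

$$
D\le-2.68(25). \tag{12}
$$

For comparison, the bound of Ref. [17], which rests on a different positivity assumption, is $D\le-0.20(2)$. A positive $D$ would require $C$ to have a mean square radius below about $-0.6\ \text{fm}^2$.

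To estimate $\dot C(0)$, let $\lambda_S=\dot S(0)/S(0)$ and $\lambda_R=\dot R(0)/R(0)$. Equation (8) gives

$$
\dot C(0)=\big[\dot k(0)+k(0)\lambda_S\big]S(0)+\lambda_RR(0),\qquad R(0)=C(0)-k(0)S(0). \tag{13}
$$

Lattice results for the strange $\sigma$-term [18, 19] are covered by $S(0)=45(20)$ MeV, so $R(0)=0.73$ GeV. This known number replaces the pole contribution of about 3 GeV in Ref. [2]. The reduction by a factor of about four is the source of the improvement.

The ranges of $\lambda_R$ and $\lambda_S$ require assumptions, and we consider two sets.

**Prescription I** follows Ref. [2]. States beyond the two-channel approximation are represented by one pole at $m_S=1.6$ GeV, varied between 1.5 and 1.8 GeV. For $S$ we also impose its large-$t$ falloff and assume that its continuum, which starts in the $f_0(980)$ region, does not change sign. As shown in the Supplementary Information, this gives

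$$
\lambda_R=0.39^{+0.05}_{-0.08}\ \text{GeV}^{-2},\qquad \lambda_S=1.04(42)\ \text{GeV}^{-2}. \tag{14}
$$

**Prescription II** uses no pole. It allows $0\le\lambda_R\le1/t_{\rm in}$, which covers every non-negative spectral function above $t_{\rm in}$. It also allows $0\le\lambda_S\le2\ \text{GeV}^{-2}\simeq2/t_K$, which extends to a dipole at the $K\bar K$ threshold.

Prescription I gives $\dot C(0)=0.40(8)\ \text{GeV}^{-1}$ and $\dot\Theta(0)=3.65(19)\ \text{GeV}^{-1}$. Hence

$$
D=-3.18\pm0.27. \tag{15}
$$

Prescription II gives $\dot C(0)=0.33(24)\ \text{GeV}^{-1}$ and $D=-3.09(39)$. Allowing these much wider ranges thus costs little more than the error that Ref. [2] obtains with a single pole.

**Table 1. Error budget for prescription I.** Errors are added in quadrature. Ranges are treated as errors, and the larger side is used for $\lambda_R$.

| Source | $\delta\dot\Theta(0)$ [GeV$^{-1}$] | $\delta D$ | $\delta r_\Theta$ [fm] |
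|---|---|---|---|
| $\sigma_{\pi N}$ | 0.157 | 0.197 | 0.021 |
| $\kappa,\ \gamma$ | 0.067 | 0.084 | 0.009 |
| $\dot\sigma(0)$ | 0.020 | 0.025 | 0.003 |
| $S(0),\ k(0),\ \dot k(0)$ | 0.046 | 0.058 | 0.006 |
| $\lambda_R,\ \lambda_S$ (high-energy model) | 0.071 | 0.089 | 0.009 |
| $\dot A(0)$ | – | 0.118 | – |
| Total | 0.19 | 0.27 | 0.025 |

The like-for-like comparison is in $r_\Theta$, which involves only the scalar channel. Its modelling error falls from $^{+0.03}_{-0.02}$ fm [2] to $0.009$ fm. The gain in the total errors is more modest, and for $D$ part of it comes from the lattice input for $\dot A(0)$.

The largest error is now that of $\sigma_{\pi N}$, which can be improved by experiment and by lattice QCD. For future updates,

$$
D=-3.18-0.056\Big(\frac{\sigma_{\pi N}}{\text{MeV}}-59\Big)+1.18\big(\dot A(0)\,\text{GeV}^2-1.18\big). \tag{16}
$$

We use the Roy–Steiner $\sigma$-term because Ref. [2] rests on the same $\pi N$ framework. It agrees with the recent physical-point lattice result [19], but not with the $N_f=2+1$ lattice average of $42.2(2.4)$ MeV [18]. That average corresponds to about 45 MeV in our isospin convention and would give $D\simeq-2.4$.

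### Nucleon radii

Equation (3) gives the trace radius and the mass radius, $\langle r^2_{\rm Mass}\rangle=6\dot A(0)-3D/(2m_N^2)$. The results are in Table 2.

**Table 2. The $D$-term and radii.**

| | $D$ | $r_\Theta$ [fm] | $r_{\rm Mass}$ [fm] |
|---|---|---|---|
| Ref. [2] | $-3.38^{+0.34}_{-0.35}$ | $0.97(3)$ | $0.70^{+0.03}_{-0.04}$ |
| Prescription I | $-3.18(27)$ | $0.953(25)$ | $0.697(16)$ |
| Prescription II | $-3.09(39)$ | $0.94(4)$ | $0.69(2)$ |
| Only $\dot C(0)\ge0$ | $\le-2.68(25)$ | $\ge0.90(2)$ | |

The agreement with Ref. [2] is a nontrivial test, since the two methods treat high energies differently. Inserting its radius into Eq. (10) gives $\dot C(0)=0.5(3)\ \text{GeV}^{-1}$, consistent with both prescriptions.

The term $a\sigma$ alone yields $r_\Theta=0.90(2)$ fm, which already exceeds the proton charge radius of 0.84 fm. The ordering found in Ref. [2] therefore needs no effective pole. It holds for any $\dot C(0)>-0.41(17)\ \text{GeV}^{-1}$.

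Ref. [2] interprets this ordering in terms of gluons, although the full trace also contains quark mass terms. Equation (8) lets us subtract them. With $\dot\Delta^\pi(0)=0.09(2)$, $b(0)\simeq0$ and prescription I,

$$
\dot\sigma_s(0)=\frac{\dot\Delta^\pi(0)\,\sigma_{\pi N}}{\gamma m_\pi^2}+\lambda_SS(0)=0.32(7)\ \text{GeV}^{-1}. \tag{17}
$$

The direct dispersive estimate is $0.3(2)\ \text{GeV}^{-1}$ [16]. The anomalous part $\Theta-\sigma-\sigma_s$ then has the radius

$$
r_{\rm anom}=0.92(3)\ \text{fm}, \tag{18}
$$

which is also larger than the charge radius.

Most of the trace radius is thus fixed by the response of the nucleon mass to the light quark mass. The theorem and Eq. (9) are exact, whereas Eqs. (12), (15), (17) and (18) depend on the stated assumptions about the remainders. Lattice data for $\Theta$, $\sigma$ and $\sigma_s$ on common ensembles would determine $R(t)$ directly and remove those assumptions.

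**Data availability.** All inputs are taken from the cited literature. All results follow by direct substitution into the displayed formulae.

## Supplementary Information

### Definitions of the form factors

Let $O$ be one of the three scalar operators. We define

$$
\langle N(p')|O|N(p)\rangle=\bar u(p')u(p)\,F_O(t),
$$

with $\bar uu=2m_N$ at $t=0$. The meson matrix elements $F_O^\pi$ and $F_O^K$, in covariant normalization, are collected in

$$
\mathbf f_O=\big(F_O^\pi,\ \tfrac{2}{\sqrt3}F_O^K\big)^T .
$$

All these functions are real analytic in the plane cut along $t\ge t_\pi=4m_\pi^2$. Superscripts $\pm$ denote boundary values at $t\pm i0$.

### Unitarity and cancellation of the cuts

Let $v_i=\sqrt{1-4m_i^2/t}$ and $\boldsymbol\Sigma={\rm diag}\big(v_\pi\theta(t-t_\pi),\,v_K\theta(t-t_K)\big)$. Where only $\pi\pi$ and $K\bar K$ contribute, the unitarity relations are [2, 8, 9]

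$$
{\rm Im}\,\mathbf f_O=\mathbf T^*\boldsymbol\Sigma\,\mathbf f_O^+,\qquad {\rm Im}\,F_O=\mathbf w^\dagger\boldsymbol\Sigma\,\mathbf f_O^+,\qquad \mathbf w=\frac{3}{2(4m_N^2-t)}\begin{pmatrix}f^0_+\\ \frac{2}{\sqrt3}h^0_+\end{pmatrix}. \tag{S1}
$$

Here $\mathbf T$ is the isoscalar $S$-wave meson scattering matrix, and $f^0_+$ and $h^0_+$ are the $S$ waves of $\pi\pi\to N\bar N$ and $K\bar K\to N\bar N$. The essential point is that $\mathbf T$ and $\mathbf w$ do not depend on $O$. Where only $\pi\pi$ contributes, the first components of Eq. (S1) form a closed system.

*Proof of the theorem.* We treat $n=1$ and $n=2$ channels together. For $n=1$ the reference operator is $\hat m(\bar uu+\bar dd)$. For $n=2$ we add $m_s\bar ss$.

Let $\mathbf M$ be the $n\times n$ matrix whose columns are the meson vectors of the reference operators. Let $\mathbf G$ be the row of their nucleon form factors. For a further operator $O$, define

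$$
\mathbf x=\mathbf M^{-1}\mathbf f_O,\qquad X=F_O-\mathbf G\,\mathbf x. \tag{S2}
$$

With $\mathbf V=1-2i\mathbf T^*\boldsymbol\Sigma$, Eq. (S1) reads

$$
\begin{aligned}
\mathbf f_O^-&=\mathbf V\mathbf f_O^+, & F_O^+-F_O^-&=2i\,\mathbf w^\dagger\boldsymbol\Sigma\,\mathbf f_O^+,\\
\mathbf M^-&=\mathbf V\mathbf M^+, & \mathbf G^+-\mathbf G^-&=2i\,\mathbf w^\dagger\boldsymbol\Sigma\,\mathbf M^+ .
\end{aligned} \tag{S3}
$$

Consider a point of the cut where $\det\mathbf M^+\ne0$. Since $\mathbf M^-=(\mathbf M^+)^*$, both $\mathbf M^-$ and $\mathbf V$ are invertible there. Hence

$$
\mathbf x^-=(\mathbf V\mathbf M^+)^{-1}\mathbf V\mathbf f_O^+=\mathbf x^+ .
$$

It follows that

$$
X^+-X^-=2i\,\mathbf w^\dagger\boldsymbol\Sigma\,\big(\mathbf f_O^+-\mathbf M^+\mathbf x^+\big)=0. \tag{S4}
$$

The boundary values are continuous and equal, so $X$ continues analytically across the cut by Morera's theorem. The form factors are bounded at the thresholds, so the isolated singularities there are removable. Only poles at zeros of $\det\mathbf M$ can remain.

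For $n=1$, the choice $O=\hat T^\mu{}_\mu$ gives $X=\Theta-a\sigma=C$, and $O=m_s\bar ss$ gives $X=\sigma_s-b\sigma=S$. This proves (i).

For $n=2$ and $O=\hat T^\mu{}_\mu$, the components of $\mathbf x$ solve

$$
\Theta^P=x_1\Gamma^P+x_2\Delta^P,\qquad P=\pi,K.
$$

Cramer's rule gives $x_2=k$, and the pion equation gives $x_1=a-kb$. Thus

$$
X=\Theta-(a-kb)\sigma-k\sigma_s=C-kS=R,
$$

which proves (ii). ∎

### Muskhelishvili–Omnès formalism

Let $\boldsymbol\Omega(t)$ be the two-channel Omnès matrix, with $\boldsymbol\Omega(0)=1$. The representation of Refs. [2, 8] is

$$
\mathbf M(t)=\boldsymbol\Omega(t)\mathbf M(0),\qquad \mathbf f_\Theta(t)=\boldsymbol\Omega(t)\begin{pmatrix}2m_\pi^2+\beta_\pi t\\ \frac2{\sqrt3}(2m_K^2+\beta_Kt)\end{pmatrix}, \tag{S5}
$$

with $\beta_\pi=0.70(2)$ and $\beta_K=0.46(14)$ [2].

The determinant of $\boldsymbol\Omega$ is a single-channel Omnès function and has no zeros. The matrix cancels in $\mathbf x$, so $\mathbf x$ is a polynomial and $R$ has no poles.

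At leading chiral order,

$$
\Gamma^\pi(0)=m_\pi^2,\quad \Delta^\pi(0)=0,\quad \Gamma^K(0)=\tfrac12m_\pi^2,\quad \Delta^K(0)=m_K^2-\tfrac12m_\pi^2 .
$$

These values give

$$
x_1=2+\frac{\beta_\pi}{m_\pi^2}\,t,\qquad k=2+\frac{\beta_K-\beta_\pi/2}{m_K^2-m_\pi^2/2}\,t. \tag{S6}
$$

Allowing 20% for SU(3) corrections to $k(0)$ yields Eq. (7).

The slope of $\Theta^\pi=x_1\Gamma^\pi+k\Delta^\pi$ at this order gives $2\dot\Delta^\pi(0)=\kappa-\beta_\pi$. Hence $\dot\Delta^\pi(0)=0.09$, to which we assign an error of $0.02$. The leading-order normalizations are not used in Eqs. (5), (9) or (10).

### Dispersive representation of the remainders

We first explain why the pole in Ref. [2] can be large. Let $I_n[F]=\pi^{-1}\int dt\,t^{-n}\,{\rm Im}F$, truncated to the two-channel region. There ${\rm Im}\,\Theta=x_1{\rm Im}\,\sigma+k\,{\rm Im}\,\sigma_s$, so

$$
I_n[\Theta]=2I_n[\sigma]+2I_n[\sigma_s]+\frac{\beta_\pi}{m_\pi^2}I_{n-1}[\sigma]+\dot k\,I_{n-1}[\sigma_s]. \tag{S7}
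$$

The mass sum rule ($n=1$) therefore contains the truncated, unweighted integral $I_0[\sigma]$, multiplied by $\beta_\pi/m_\pi^2\simeq36\ \text{GeV}^{-2}$. The slope ($n=2$) contains the truncated sum rule for $\sigma_{\pi N}$ with the same factor. Equation (9) uses the known value of $\sigma_{\pi N}$ in place of that integral.

For Eq. (14) we use the quark counting rules [20], by which $\sigma$ and $\sigma_s$ fall as $t^{-2}$ up to logarithms, and $\Theta$ vanishes at infinity. By Eq. (S5), $x_1$ and $k$ grow linearly, and generically $b$ tends to a constant. Thus $R\to0$ and $tS\to0$. We also assume that $\Gamma^\pi$ has no zeros away from the real half-line $t\ge t_K$.

The unsubtracted dispersion relation for $R$ gives

$$
R(0)=\frac1\pi\int_{t_{\rm in}}^\infty\frac{dt}{t}\,{\rm Im}R,\qquad \dot R(0)=\frac1\pi\int_{t_{\rm in}}^\infty\frac{dt}{t^2}\,{\rm Im}R. \tag{S8}
$$

A single pole gives $\lambda_R=1/m_S^2$. Any ${\rm Im}R\ge0$ gives $0\le\lambda_R\le1/t_{\rm in}$.

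For $S$, prescription I reads

$$
S(t)=\int_{t_K}^{m_S^2}\frac{d\mu(s)}{s-t}+\frac{g}{m_S^2-t},
$$

where the measure $\mu$ has one sign. The condition $tS\to0$ fixes $g=-\int d\mu$. This is a superconvergence relation of the type used in Ref. [5]. Then

$$
S(0)=\int d\mu\Big(\frac1s-\frac1{m_S^2}\Big),\qquad \dot S(0)=\int d\mu\Big(\frac1s-\frac1{m_S^2}\Big)\Big(\frac1s+\frac1{m_S^2}\Big).
$$

So $\lambda_S$ is the average of $1/s+1/m_S^2$ with respect to a probability measure, and

$$
\frac{2}{m_S^2}\le\lambda_S\le\frac1{t_K}+\frac1{m_S^2}. \tag{S9}
$$

For $1.5\le m_S/\text{GeV}\le1.8$, this is the interval $0.62$–$1.46\ \text{GeV}^{-2}$ quoted in Eq. (14).

### Comparison with chiral perturbation theory

Let $F$ be the pion decay constant, and set

$$
\ell=\frac{g_A^2m_\pi}{\pi F^2},\qquad L=\frac{m_\pi^2\ln m_\pi}{16\pi^2F^2}.
$$

We track the terms proportional to $\ell$ and $c_iL$, but not recoil logarithms proportional to $g_A^2/m_N$. Equations (16) and (18) of Ref. [14] give

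$$
\frac{D}{m_N}\supset\frac{\ell}{16}+4(-4c_1+c_2+2c_3)L,\qquad m_N\dot A(0)\supset-\frac{7\ell}{128}+c_2L.
$$

By Eq. (3), these imply

$$
\dot\Theta(0)\supset-\frac{13}{128}\ell+(12c_1-2c_2-6c_3)L. \tag{S10}
$$

We now compute the same terms from Eq. (9), without using any nucleon GFF. The chiral expansion of the nucleon mass [21], written in terms of the physical pion mass, gives

$$
\frac{\partial m_N}{\partial m_\pi^2}=-4c_1-\frac{9}{64}\ell+(32c_1-3c_2-12c_3)L+\dots \tag{S11}
$$

In the pion sector, $\dot\Theta^\pi(0)=1+L+\dots$ [12] and $m_\pi^2\langle r^2\rangle^\pi_S/3=-4L+\dots$ [22]. Therefore $\kappa=1+5L+\dots$.

The nucleon pole gives $\dot\sigma(0)\supset5\ell/256$ [16]. Inserting the $S$ wave of the second-order $\pi N$ contact amplitude into Eq. (S1) gives

$$
{\rm Im}\,\sigma\supset\frac{3m_\pi^2v_\pi}{32\pi F^2}\Big[-4c_1m_\pi^2+\frac{c_2}{6}(4m_\pi^2-t)+c_3(2m_\pi^2-t)\Big].
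$$

In $\dot\sigma(0)=\pi^{-1}\int dt\,t^{-2}\,{\rm Im}\,\sigma$, only the terms linear in $t$ produce a logarithm. Hence

$$
\dot\sigma(0)\supset\frac{5}{256}\ell+\Big(\frac{c_2}{2}+3c_3\Big)L. \tag{S12}
$$

Combining these results,

$$
\kappa\frac{\partial m_N}{\partial m_\pi^2}+\frac2\gamma\dot\sigma(0)\supset\Big(-\frac9{64}+\frac5{128}\Big)\ell+\big[(32-20)c_1+(-3+1)c_2+(-12+6)c_3\big]L.
$$

All four coefficients agree with Eq. (S10). None of these singularities is left in $\dot C(0)$.

In the chiral limit, Eq. (9) becomes a relation between the gravitational constants $c_8,c_9$ of Ref. [14] and $c_1$:

$$
c_8=\tfrac43\big[4c_1-2c_9-\dot C(0)\big]. \tag{S13}
$$

Take $c_1=-1.07\ \text{GeV}^{-1}$ [23], $c_9=-0.68\ \text{GeV}^{-1}$ [3] and the physical-point estimate $\dot C(0)=0.40\ \text{GeV}^{-1}$. This gives $c_8\simeq-4.4\ \text{GeV}^{-1}$, compared with $-4.28^{+0.37}_{-0.38}\ \text{GeV}^{-1}$ in Ref. [3].

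### Numerical input

We use $m_N=0.939$ GeV, $m_\pi=0.13957$ GeV, $m_K=0.496$ GeV, $F_\pi=92.1$ MeV and $g_A=1.27$.

The one-loop expression $\gamma=1-m_\pi^2(\bar l_3-1)/(32\pi^2F_\pi^2)$ [22], with $\bar l_3=3.07(64)$ [24], gives $\gamma=0.985(5)$. Equation (5) gives $\kappa=0.878(21)$.

The quantity $S(0)=\sigma_s(0)-b(0)\sigma_{\pi N}$ differs from the strange $\sigma$-term by a correction that vanishes at leading chiral order. Our 20 MeV error covers the averages of Ref. [18], the value $58(17)$ MeV of Ref. [19], and a correction with $|b(0)|\lesssim0.1$.

Ref. [5] finds $\sqrt{6\dot A(0)}=0.51(1)$ fm at $m_\pi=170$ MeV, that is, $\dot A(0)=1.11(4)\ \text{GeV}^{-2}$. We shift this to the physical pion mass with Eq. (18) of Ref. [14], using $c_2=3.2\ \text{GeV}^{-1}$ [23]. The linear and logarithmic terms add $+0.11$ and $-0.04\ \text{GeV}^{-2}$. We assign a 100% error to the net shift and enlarge the total error from $0.08$ to $0.10\ \text{GeV}^{-2}$ to allow for the fit form. The central values of Ref. [2] imply $\dot A(0)=1.15\ \text{GeV}^{-2}$, within this range.

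For prescription I, Eqs. (10) and (13) then read

$$
\dot\Theta(0)=\big[2.701+0.548+(0.47+2.08)(0.045)+(0.391)(0.729)\big]\ \text{GeV}^{-1}=3.65\ \text{GeV}^{-1}.
$$

Table 1 follows by linear error propagation, including the dependence of $R(0)$ on $\sigma_{\pi N}$, $k(0)$ and $S(0)$.
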